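\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We derive, with proof, the leading asymptotics of the dispersive wave (Cherenkov radiation) of a dissipative Kerr soliton in the Lugiato--Lefever equation with third order dispersion. The wave is exponentially small in the dispersion coefficient, rather than proportional to it, and the exponent depends on the pump. As the wave grows, the spectral recoil broadens the soliton and saturates the emission. One closed expression, containing the Lambert function, gives the peak intensity, the recoil and the soliton velocity in both regimes. The comb envelope from the pump to the peak is also found. A formal next order correction reproduces published lossless emission rates to 0.3\% without fitted parameters.
\end{abstract}

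\title{Strength and saturation of the Cherenkov radiation of dissipative Kerr solitons in microresonators with third order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kerr microresonators convert a continuous wave (cw) pump into an optical frequency comb \cite{DelHaye}. The comb is coherent when it is formed by a dissipative Kerr soliton \cite{Herr,Review}. If the soliton spectrum reaches the region of normal dispersion, the soliton emits a dispersive wave, which appears as a sharp peak and widens the usable band \cite{Coen,Brasch}. The power in this peak is important for self-referencing.

The position of the peak follows from linearization about the cw background \cite{Milian}. Its strength is harder to find. Cherenkov, Lobanov and Gorodetsky \cite{CLG} combined a first order ansatz with the method of moments. They obtained the soliton velocity, the position and width of the peak, and a recoil and a peak intensity that are both linear in the third order dispersion. The same ansatz underlies recent work on dispersive wave enhancement \cite{Shandilya}. A separate theory covers emission into a single mode at a mode crossing \cite{Yi}.

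Without pump and loss, formal expansions show that the radiation lies beyond all orders of perturbation theory \cite{Wai,Grimshaw,Calvo}. First order theory \cite{AK} gives its exponent but not its prefactor. Oguz \cite{Oguz} recently found numerically that the emission rate exceeds the first order one by factors of 29 to 45, and modelled the recoil with a three-parameter fit of the rate. These results do not carry over to a resonator, where the pump changes the exponent, the loss sets the energy stored in the wave, and the recoil acts back on a phase-locked soliton. Here we solve this coupled problem. To our knowledge it has not been solved before, even formally.

We use the Lugiato--Lefever equation \cite{LL} in the normalization of \cite{CLG}:
\begin{equation}
i\psi_\tau+\psi_{xx}+2|\psi|^2\psi-\psi=-i\gamma\psi+i\delta\psi_{xxx}-\gamma H .
\label{lle}
\end{equation}
Here $\gamma=1/\zeta_0$ and $H=f/\sqrt{2\zeta_0}$, where $\zeta_0$ is the detuning in units of half the linewidth $\kappa$ and $f$ is the normalized pump amplitude. With the dispersion coefficients $D_2,D_3>0$, set $\mu_s=\sqrt{\kappa\zeta_0/D_2}$. Then $\delta=\mu_sD_3/3D_2$, and $x/\mu_s$ is the azimuthal angle. As in \cite{CLG}, $x$ ranges over the whole line. We write $\psi=\int\hat\psi(q)e^{iqx}dq$, so that the comb line $\mu\ne0$ has intensity $|a_\mu|^2=(2D_2/\kappa)|\hat\psi(\mu/\mu_s)|^2$.

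Fix $C_0>0$, $p_*\in(0,1)$ and $H>H_*(p_*)$, where
\begin{equation}
H_*(p)=\frac2\pi\sqrt{1-p^2}\,\cosh\frac{\pi p}{2\sqrt{1-p^2}}
\end{equation}
increases from the usual threshold $2/\pi$. We let $\delta\to0$ with
\begin{equation}
\delta^{-5}\exp\Big(-\frac{\pi}{\delta\sqrt{1-p_*^2}}\Big)\le\gamma\le C_0\delta .
\label{regime}
\end{equation}
The sign $\simeq$ means that the ratio of the two sides tends to one uniformly in this range. Define
\begin{equation}
\sigma_\pm=\frac\pi2\pm2\gamma\sqrt{H^2-\frac4{\pi^2}},\qquad
r_0=\frac{\pi^2K^2}{\gamma\delta^4}\,e^{-2\sigma_\pm/\delta},
\label{r0}
\end{equation}
where $K\approx8.36$ is the limit of an explicit sequence. We prove that, for small $\delta$ and each choice of sign, Eq.~\eqref{lle} has a travelling soliton on a cw background with
\begin{align}
r^2&\simeq1-\Big[1+\frac{\delta}{2\pi}W\Big(\frac{\pi r_0^2}{\delta}\Big)\Big]^{-2},\label{main1}\\
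|\hat\psi(q_d)|^2&\simeq\frac{r\sqrt{1-r^2}}{\pi^2\gamma},\qquad v\simeq\delta+2r .\label{main2}
\end{align}
Here $W$ is the Lambert function ($We^W=X$), $v$ is the velocity and $q_d$ is the wavenumber of the dispersive wave. The recoil $r>0$ is the centroid of $|\hat\psi|^2$ with the pump line and the peak removed. The lower sign corresponds to the branch that can be stable at $\delta=0$ \cite{BS,Bengel}.

\section{Method of moments and weighted spectra}

We seek a solution that depends on $x-v\tau$, and denote this variable by $x$ again. Introduce a parameter $p$ and a phase $\chi$ by
\begin{gather}
v=2p+3\delta p^2,\quad A^2=1-p^2-2\delta p^3,\quad B=1+3\delta p,\nonumber\\
\psi=Ae^{i\chi+ipx}u(y),\qquad y=-Ax/\sqrt B .
\end{gather}
The wavenumber $k$ conjugate to $y$ corresponds to $q=p-Ak/\sqrt B$. Equation \eqref{lle} becomes, exactly,
\begin{gather}
Pu=2|u|^2u+g(H/A)e^{-i\chi+imy},\label{ueq}\\
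P(k)=1+k^2-\epsilon k^3-ig,\nonumber\\
\epsilon=\delta AB^{-3/2},\quad g=\gamma/A^2,\quad m=p\sqrt B/A,\nonumber
\end{gather}
where $P$ acts by multiplication of the spectrum. The background is $u_0=ce^{imy}$, with $c$ the small root of $(P(m)-2|c|^2)c=g(H/A)e^{-i\chi}$.

We call $(p,\chi)$ admissible if $0\le\chi\le\pi$ and
\begin{equation}
0\le p\le p_*,\quad\gamma p\le\delta^{7/4},\quad
\Gamma\equiv\frac{e^{-\pi/\epsilon}}{g\epsilon^4}\le\delta^{-1/2}.
\label{adm}
\end{equation}
Then $\epsilon$ is comparable to $\delta$, and
\begin{equation}
g\le C\epsilon,\quad\epsilon\ln\frac1g\le C,\quad|c-gHe^{-i\chi}|+gm\le C\epsilon^{7/4}.
\label{small}
\end{equation}
The constants $C$ depend only on $C_0$, $p_*$ and $H$.

Put $u=u_0+w$, $N(w)=2|u|^2u-2|c|^2u_0$ and $S=\sech y$. For each admissible pair we first solve
\begin{equation}
Pw=N(w)+\ell,\qquad\ell=i\lambda_1S+\lambda_2S',
\label{proj}
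\end{equation}
with unknown real $\lambda_{1,2}$. Two moments then tell us when $\ell=0$. Multiplying \eqref{proj} by $u^*$ and by $(w'-imw)^*$ and integrating gives
\begin{gather}
g\mathcal E=\Im\!\int\!u^*\ell\,dy,\quad-g\mathcal P=\Re\!\int(w'-imw)^*\ell\,dy,\nonumber\\
\mathcal E=2\pi\Im\Big[\Big(\frac HAe^{i\chi}-2ic^*\Big)\hat w(m)\Big]-\int|w|^2dy,\nonumber\\
\mathcal P=2\pi\int(k-m)|\hat w|^2dk .\label{moments}
\end{gather}
At $w=S$, $c=0$ the two integrals containing $\ell$ equal $2\lambda_1$ and $\frac23\lambda_2-2m\lambda_1$. For $w$ close to $S$ in $L^2$, therefore, $\ell=0$ exactly when the energy and momentum balances $\mathcal E=\mathcal P=0$ hold.

To resolve exponentially small terms we measure spectra with a weight. Let $k_d=1/\epsilon+O(\epsilon)$ be the real zero of $\Re P$. Put $\bar k=\min(|k|,k_d)$, $\la k\ra=7+|k|$ and $\theta=R\epsilon\le1$, where $R$ is a large number to be fixed later. Define
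\begin{gather}
G(k)=\la\bar k\ra^{7/2}e^{-(\pi/2-\theta)\bar k},\qquad\|\xi\|=\sup_k\frac{|\hat\xi(k)|}{G(k)},\nonumber\\
M_\alpha(k)=\la\bar k\ra^{\alpha+2}\la k\ra^{-2}e^{-(\pi/2-\theta)\bar k}.
\end{gather}
For $0\le\alpha\le7/2$ these functions are even and nonincreasing in $|k|$, and $M_{7/2}\le G$. Until $R$ is fixed, $C$ does not depend on it, and $o(1)$ refers to $\delta\to0$ at fixed $R$. The spectra of $S$ and $S^2$ are $\hat S=\frac12\sech(\pi k/2)$ and
\[
T(k)=\frac{k}{2\sinh(\pi k/2)}\le(1+|k|)e^{-\pi|k|/2}\le\frac C\theta M_0 .
\]

We need three inequalities. With $d(l)=\max(k_d-|l|,0)$ and $\alpha+\alpha'\le5/2$, they are
\begin{align}
M_\alpha*M_{\alpha'}&\le CM_{\alpha+\alpha'+1},\label{conv}\\
M_1(k-l)G(l)&\le C\la d(l)\ra G(k),\label{key1}\\
T(k-l)G(l)&\le C\min(\la d(l)\ra,\theta^{-1})G(k).\label{key2}
\end{align}
To check \eqref{conv} for $0\le k\le k_d$, note that on $0<l<k$ the exponentials multiply to a constant. Elsewhere one factor is at most its value at $k$ and the other is integrable. For $k_d<k\le2k_d$ use that the convolution is nonincreasing. For $k>2k_d$ one of the two arguments exceeds $k/2$.

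Inequalities \eqref{key1} and \eqref{key2} are immediate for $|l|\ge\bar k$. Otherwise $t=\bar k-|l|$ satisfies $t\le d(l)$, $t\le|k-l|$ and $G(l)\le e^{(\pi/2-\theta)t}G(k)$, which gives both.

Next we invert the linearization about $S$. Let $P_0=1+k^2$ and $Vz=2S^2(2z+z^*)$. The operator $P_0-V$ acts on real parts as $L_+=1-\partial_y^2-6S^2$ and on imaginary parts as $L_-=1-\partial_y^2-2S^2$. Its kernel is spanned by $S'$ and $iS$, and on the orthogonal complement it has a bounded inverse from $H^{-1}$ to $H^1$ \cite{Weinstein}. Given $\xi$, there is thus a unique $\ell$ of the form \eqref{proj} and a unique $z$ orthogonal to the kernel with $(P_0-V)z=\xi+\ell$. Write $\mathcal R\xi=P_0z=\xi+\ell+Vz$. We claim that
\begin{equation}
\|\mathcal R\xi\|\le C\|\xi\| .
\label{lin}
\end{equation}

Indeed, $|\lambda_{1,2}|$ and $\sup|\widehat{Vz}|$ are at most $C\|\xi\|$. This makes $\|\mathcal R\xi\|$ finite and proves the bound on any fixed interval of $k$. For large $k\le k_d$,
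\begin{equation}
6\int\frac{T(k-l)G(l)}{1+l^2}dl\le\Big(\frac{24}{35}+O(k^{-1})\Big)G(k),
\label{2435}
\end{equation}
because $0<l<k$ contributes at most $6\int_0^1(1-t)t^{3/2}dt+O(k^{-1})$ times $G(k)$, and the rest contributes $O(k^{-2})G(k)$. For $k>k_d$ the part $l<k_d$ is smaller than at $k=k_d$, and the part $l>k_d$ is $O(\epsilon^2)G(k)$. Since $24/35<1$, the term $Vz$ can be absorbed, separately for the real and imaginary parts, and \eqref{lin} follows.

The same argument applies to $L_-$ with $\theta=0$, the power $5/2$ in $G$, and $k_d\to\infty$; the constant in \eqref{2435} becomes $8/15$. Hence the even solution $h\perp S$ of $L_-h=\frac\pi2S-2S^2$ satisfies $|\hat h|\le C\la k\ra^{1/2}e^{-\pi|k|/2}$.

\section{Dissipative soliton and its spectrum}

The first order approximation is $w_a=S+w_1$, where
\begin{equation}
w_1=-\tfrac{i\epsilon}2(yS+3S')-2gH\cos\chi\,S^2+igH\sin\chi\,h .
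\label{w1}
\end{equation}
Its first term is the known lossless correction \cite{AK}. Using $L_+S^2=-3S^2$, $L_-(yS)=-2S'$ and $L_-S'=4S^2S'$, we find
\[
(P_0-V)w_1=i\epsilon S'''+igS+V(gHe^{-i\chi})+i\lambda S,
\]
with $\lambda=g(\frac\pi2H\sin\chi-1)$. So all first order terms cancel in the residual $E=N(w_a)-Pw_a+i\lambda S$. Since $|\hat w_1|\le C\epsilon\la k\ra e^{-\pi|k|/2}$, \eqref{small} gives
\[
|\hat E|\le C\big(\epsilon^2\la k\ra^4+\epsilon^3\la k\ra^5+\epsilon^{7/4}\la k\ra\big)e^{-\pi|k|/2},
\]
and hence $\|E\|\le CR^{-1/2}\epsilon^{3/2}$.

Put $w=w_a+z$ and $\rho=Pz$, with $\hat\rho$ bounded and continuous. Equation \eqref{proj} holds if
\begin{equation}
\rho=\mathcal R\big[E+V(P^{-1}-P_0^{-1})\rho+Q(z)\big],
\label{fix}
\end{equation}
where $Q(z)=N(w_a+z)-N(w_a)-Vz$.

The difficulty is that $1/P$ is as large as $1/g$ at resonance. We distinguish a wide and a narrow window,
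\[
\Omega=\{|k-k_d|\le k_d/4\},\qquad J=\{|k-k_d|\le\epsilon\}.
\]
Outside $\Omega$ we have $C|P|\ge\la k\ra^2$, and inside it $C|P|\ge|k-k_d|/\epsilon+g$. With \eqref{small} this gives
\begin{gather}
\int_\Omega\frac{\la d\ra}{|P|}dk\le C,\qquad\int_J\frac{|k-k_d|}{|P|}dk\le C\epsilon^2,\nonumber\\
\int_{\Omega\setminus J}\frac{\min(\la d\ra,\theta^{-1})}{|P|}dk\le\frac{C\ln R}R+o(1),\nonumber\\
\Big|\int_J\frac{dk}P\Big|\le C\epsilon .\label{ints}
\end{gather}
The last bound uses cancellation. Replacing $P$ by $P'(k_d)(k-k_d)-ig$ changes the integrand by $O(\epsilon^2)$, and the new integral has modulus at most $\pi/|P'(k_d)|$.

In the spirit of Beale \cite{Beale}, we track the resonant amplitude separately:
\[
I(\rho)=\int_J\frac{\hat\rho}P\,dk,\qquad|I(\rho)|\le C\|\rho\|G(k_d).
\]
Since $T$ is Lipschitz, the part of $z$ with spectrum in $J$ contributes to $Vz$ the term $Z$ with
\[
\hat Z=4I\,T(k-k_d)+2I^*\,T(k+k_d),
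\]
up to an error of norm $C\epsilon^2\|\rho\|$. Write the bracket in \eqref{fix} as $E+Z+Y(\rho)$, so that $Y(0)=0$. We show that on the ball $\|\rho\|\le R^{-1/4}\epsilon^{3/2}$
\begin{equation}
\|Y(\rho)-Y(\rho')\|\le CR^{-1/4}\|\rho-\rho'\| .
\label{lip}
\end{equation}

For the linear part of $Y$, note that $P^{-1}-P_0^{-1}$ equals $1_\Omega/P$ plus a function bounded by $C\epsilon\la\bar k\ra\la k\ra^{-2}$. The latter contributes $C\epsilon\,T*M_{5/2}\le CR^{-1}G$ by \eqref{conv}. The set $\Omega\setminus J$ contributes $(CR^{-1}\ln R+o(1))G$ by \eqref{key2} and \eqref{ints}.

The difference $Q(z)-Q(z')$ is a sum of triple products, each with one factor $z-z'$ and at most one factor $S$. Split each of $z$, $z'$ and $z-z'$ into a resonant part, with spectrum in $\Omega$, and the rest. The spectra of $S$, of $w_1$ and of the nonresonant part of $z$ are bounded by $CM_0$, $CM_0/R$ and $CR^{-1/4}M_0$. The factor $u_0$ multiplies by $O(g)$ and shifts $k$ by a bounded amount. There are three cases.

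(i) There is at most one resonant factor and at most one $u_0$. Single out the resonant factor if there is one, and $z-z'$ otherwise. The other two convolve to a multiple of $M_1$, and \eqref{conv}, or \eqref{key1} with \eqref{ints}, gives the bound \eqref{lip}. If $z-z'$ is among those two, its spectrum is at most $C\epsilon^{-3/2}\|\rho-\rho'\|M_0$, and the resonant factor supplies $R^{-1/4}\epsilon^{3/2}$.

(ii) There are two factors $u_0$. Then $|c|^2/|P|\le Cg$ suffices.

(iii) There are at least two resonant factors. Per unit norm, their spectra have $L^1$ norms at most $CG(3k_d/4)$, and $G(3k_d/4)^2/\min G$ is exponentially small. This suffices when the third spectrum is nonresonant or lies in $\Omega\setminus J$, where $C|P|\ge1$. If the third factor is $u_0$, use the $L^2$ norms and $|c|\int_\Omega|P|^{-2}dk\le C\epsilon$. If all three spectra lie in $J$, Young's inequality with exponents $3/2$ gives the Lipschitz constant
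\[
C\epsilon^3G(k_d)^2\Big(\int_J|P|^{-3/2}dk\Big)^2\le Ce^{2R}\epsilon^2\Gamma=o(1).
\]
This proves \eqref{lip}.

The term $Z$ is not small, but it hardly feeds back on $I$. By \eqref{ints}, $|I(Z)|\le C\epsilon|I|$. Moreover, $M_{3/2}(l)\le C\epsilon^2G(k_d)e^{(\pi/2-\theta)|k_d-l|}$, so on $J$ the spectrum of $\mathcal R\xi-\xi$ is at most $(CR^{-2}+o(1))\|\xi\|G(k_d)$. Therefore, in the norm
\[
\|\rho\|_1=\|\rho\|+R^{1/8}|I(\rho)|/G(k_d),
\]
we have $\|\mathcal RZ\|_1\le CR^{-1/8}\|\rho\|_1$, while $\|\mathcal R\xi\|_1\le CR^{1/8}\|\xi\|$ for every $\xi$. The right side of \eqref{fix} thus has Lipschitz constant $CR^{-1/8}$ on the ball $\|\rho\|_1\le R^{-1/4}\epsilon^{3/2}$, and it maps zero to an element of norm at most $CR^{-3/8}\epsilon^{3/2}$.

We now fix $R$ large and obtain a fixed point inside the ball, with
\begin{equation}
|P(\hat w-\hat w_a)|\le C\epsilon^{3/2}G,\qquad\lambda_{1,2}=O(\epsilon).
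\label{apriori}
\end{equation}
It depends continuously on $(p,\chi)$, because the contraction and the norm do. The function $w$ is smooth by \eqref{proj} and tends to zero with its derivatives. Since $g>2|c|^2$, the linearization about the background has no real wavenumbers, so $w$ decays exponentially. This justifies \eqref{moments}.

We turn to the spectrum at $k\sim1/\epsilon$. As in the formal theory of the lossless equation \cite{AY,Calvo}, it is governed by a Volterra equation:
\begin{gather}
s^2(1-s)F(s)=2\mathcal C[F](s),\qquad F(0)=1,\label{volt}\\
\mathcal C[F](s)=\iint F(s_1)F(s_2)F^*(-s_3)\,ds_1ds_2 .\nonumber
\end{gather}
The integral is over $s_1+s_2+s_3=s$ with all $s_j$ of the sign of $s$. Substituting $F=\sum F_ns^n$ with real $F_n=b_n/n!$ gives
\begin{gather}
(n+1)(n+2)(b_n-nb_{n-1})=2\!\!\sum_{j\le n,\ j\text{ even}}\!\!e_jb_{n-j},\label{rec}\\
e_j=\sum_{i=0}^j(-1)^ib_ib_{j-i}.\nonumber
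\end{gather}
The first terms are $b_0,\dots,b_5=1,\frac32,\frac{21}4,\frac{151}8,\frac{1529}{16},\frac{83463}{160}$.

Let $n\ge6$. Suppose that for $j<n$ the ratios $b_j/b_{j-1}$ are nondecreasing and at least $j$, and that the last of them is at most $n$. This holds for $n=6$. The terms of the alternating sum $e_j$ then decrease toward the middle. So $0\le e_j\le2b_j$ for even $j<n$, and $2b_n-3b_{n-1}\le e_n\le2b_n$ for even $n$. The right side of \eqref{rec} is at least $2b_n$ for odd $n$ and at least $6(b_n-b_{n-1})$ for even $n$. In both cases $b_n\ge nb_{n-1}$.

Next, the terms $j=0$ and $j\ge n-1$ contribute at most $6b_n$ to the right side. Each of the others, of which there are at most $(n-2)/2$, contributes at most $4b_2b_{n-2}\le21b_n/[n(n-1)]$. Hence
\begin{equation}
0\le1-\frac{F_{n-1}}{F_n}\le\frac{6+21/(2n)}{(n+1)(n+2)}\le\frac1{n+1}.
\end{equation}
This gives $b_n\le(n+1)b_{n-1}$ and closes the induction. It also shows that $F_n$ increases to a finite limit $K>0$. Thus $\Phi(s)=(1-s)F(s)$ is continuous on $[-1,1]$, with $\Phi(0)=1$ and $\Phi(1)=K$. We extend it by constants.

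Evaluating \eqref{rec} by hand gives $F_{10}=5.953$ and $F_{14}=6.502$. Extrapolation with the large-$n$ form of the recurrence, whose leading part is $1-F_{n-1}/F_n\approx[4+2(-1)^n]/[(n+1)(n+2)]$, gives $K\approx8.36$. The proof does not use this numerical value.

It remains to show that the solution of \eqref{proj} follows $F$. Take any sequence of admissible parameters with $\delta\to0$ along which the bounded quantity $2gH\cos\chi/\epsilon$ has a limit $\beta$. Put $U(s)=e^{\pi|s|/2\epsilon}\hat w(s/\epsilon)$. By \eqref{w1} and \eqref{apriori}, $U$ is bounded on compact subsets of $(-1,1)$, and for small fixed $s\ne0$
\begin{equation}
U(s)=1+\tfrac32s-\beta|s|+O(|s|^{3/2})+o(1).
\label{match}
\end{equation}

Fix $0<\nu<1/4$ and let $U_\nu$ be $U$ cut off to $|s|\le1-\nu$. Uniformly for $|k|\le k_d+1$,
\begin{equation}
\epsilon^2e^{\pi|k|/2}\big(P\hat w-\hat Z\big)=2\mathcal C[U_\nu](\epsilon k)+O(\nu)+o(1).
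\label{limit}
\end{equation}
To see this, expand the right side of \eqref{proj} into triple products and use $\epsilon^{7/2}e^{\pi|k|/2}G(k)\le C$.
\begin{itemize}
\item The term $\ell$, the products containing $u_0$, and the products with two factors at $|l|\ge3k_d/4$ contribute $o(1)$, by the bounds used in (i)--(iii).
\item A single factor at $|l|>(1-\nu)/\epsilon$, outside $J$, contributes by \eqref{key1} at most $C\int\la d\ra(\la l\ra^{-2}+1_\Omega/|P|)\,dl$ over that set. This is $O(\nu)+o(1)$.
\item A single factor in $J$ gives $\hat Z$, with an error $o(1)$ on the scale of \eqref{limit}, because the other two convolve to $T+O(\epsilon)$.
\item The remaining product is a convolution of three functions $U_\nu$ with the kernel $\exp[-\pi(\sum|s_j|-|s|)/2\epsilon]$. It equals $2\mathcal C[U_\nu]+O(\epsilon)$ at fixed $\nu$.
\end{itemize}

The function $F_\beta=e^{-\beta|s|}F$ also solves \eqref{volt} and has the expansion \eqref{match}. For $0<s<1$ let $\Delta(s)$ be the larger of the two values of $\limsup|U(\pm s)-F_\beta(\pm s)|$. At fixed $|s|<1$ the scaled term $\hat Z$ in \eqref{limit} tends to zero. Fatou's lemma and $\nu\to0$ then give, locally in $[0,1)$,
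\[
s^2(1-s)\Delta(s)\le6(1+Cs)^2\int_0^s(s-t)\Delta(t)\,dt .
\]
By \eqref{match}, $\sup_{s\le s_0}s^{-3/2}\Delta(s)$ is finite. The inequality bounds it by $24/35+O(s_0)$ times itself, so it vanishes for small $s_0$. Gronwall's inequality extends $\Delta=0$ to all $s<1$.

Consequently $\mathcal C[U_\nu]$ converges uniformly. Since $|F|\le K/(1-|s|)$, removing the cutoff from $F_\beta$ costs only $O(\nu)$. Letting $\nu\to0$, the right side of \eqref{limit} becomes $s^2\Phi(s)e^{-\beta|s|}+o(1)$ with $s=\epsilon k$.

On $J$ this says that $\hat\rho=\hat Z+\epsilon^{-2}e^{-\pi k_d/2}(Ke^{-\beta}+o(1))$. Divide by $P$, integrate over $J$ and use \eqref{ints}. The result is $I=o(\epsilon^{-2}e^{-\pi k_d/2})$, so $\hat Z$ can be dropped from \eqref{limit}. Using \eqref{apriori} for small $|\epsilon k|$, we arrive at the envelope
\begin{gather}
\hat w(k)=\frac{(1+k^2)\sech(\sigma k)}{2(1+k^2-\epsilon k^3-ig)}\big[\Phi(\epsilon k)+o(1)\big],\label{env}\\
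\sigma=\pi/2+2gH\cos\chi .\nonumber
\end{gather}
Since the sequence was arbitrary, this holds uniformly in the admissible parameters and in $|k|\le k_d+1$. It describes the centre of the comb, both wings and the peak.

\section{Dispersive wave}

On $J$ the intensity given by \eqref{env} is a Lorentzian, and $\int_J|P|^{-2}dk\simeq\pi\epsilon/g$. Its height and energy are
\begin{equation}
|\hat w(k_d)|^2\simeq\frac{K^2e^{-2\sigma/\epsilon}}{\epsilon^4g^2},\qquad
E_d\simeq\frac{2\pi^2K^2e^{-2\sigma/\epsilon}}{\epsilon^3g}.
\label{peak}
\end{equation}
In particular, $E_d/\epsilon$ is comparable to $\Gamma$, and $E_d=o(1)$.

Outside $J$ we insert \eqref{w1} and \eqref{apriori} into \eqref{moments}. The terms of $\hat w_1$ proportional to $g$ are even in $k$. The term proportional to $\epsilon$ has the first moment $\epsilon\int(3S'^2-S^2/2)\,dy=\epsilon$. Therefore
\begin{align}
\mathcal E&=2\big(H\sin\chi/H_*(p)-1\big)+o(1),\label{E}\\
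\mathcal P&=\epsilon-2m+(1+o(1))E_d/\epsilon+O(\epsilon m+\epsilon^{3/2}).\label{P}
\end{align}

Let $p_+=\min(p_*,\delta^{7/4}/\gamma)$. By \eqref{regime}, $\Gamma\to0$ and $m\gg\epsilon$ at $p_+$, so $\mathcal P<0$ there. Let $p_-\ge0$ be the smallest number such that $\Gamma\le\delta^{-1/2}$ on $[p_-,p_+]$. Either $p_-=0$, or $\Gamma=\delta^{-1/2}$ at $p_-$. In both cases $\mathcal P>0$ at $p_-$. Also, $\mathcal E<0$ at $\chi=0,\pi$ and $\mathcal E>0$ at $\chi=\pi/2$.

By the Poincar\'e--Miranda theorem, two continuous functions with this sign pattern on the sides of a rectangle have a common zero in it. There is thus a solution of \eqref{lle} with $\chi<\pi/2$ and another with $\chi>\pi/2$.

For these solutions $\sin\chi=H_*(p)/H+o(1)$. By \eqref{adm}, either $p\le\delta^{3/8}$ or $\gamma/\delta\le\delta^{3/8}$. In both cases $\sigma=\sigma_\pm+o(\delta)$.

Since $\mathcal P=0$ exactly, the first moment of the spectrum outside $J$ is the negative of that inside $J$. Dividing by the soliton energy $2+o(1)$ and returning to the variable $q$, we obtain
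\begin{equation}
r\simeq\frac{\pi^2K^2}{A\gamma\delta^4}e^{-2\sigma_\pm/\epsilon},\qquad p\simeq\frac\delta2+r .
\label{implicit}
\end{equation}
The second relation is \eqref{P}. Together with \eqref{peak}, $|\hat\psi|^2=B|\hat w|^2$ and $A\simeq\sqrt{1-r^2}$, these relations give \eqref{main2}.

To solve \eqref{implicit}, note that
\[
2\sigma_\pm\Big(\frac1\epsilon-\frac1\delta\Big)=\frac\pi\delta\Big(\frac1{\sqrt{1-p^2}}-1\Big)(1+o(1))+O(p).
\]
Along sequences with $p\to0$, the quantity $X=\pi r^2/\delta$ obeys $Xe^{X(1+o(1))}\simeq\pi r_0^2/\delta$, so $X\simeq W(\pi r_0^2/\delta)$. Along sequences with $p$ bounded away from zero, $\ln r_0\simeq(\pi/\delta)[(1-r^2)^{-1/2}-1]$ and $W\simeq2\ln r_0$. Both cases give \eqref{main1}, which completes the proof.

In physical units, the recoil is $\mu_r=\mu_sr$, and the peak intensity and repetition rate shift are
\begin{align}
|a_d|^2&\simeq\frac{2D_2\zeta_0}{\pi^2\kappa}\,r\sqrt{1-r^2},\label{ad}\\
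2\pi\Delta f_r&\simeq\frac{\kappa\zeta_0D_3}{6D_2}+D_2\mu_r .
\end{align}
The peak lies at $q_d=-1/\delta-v-\delta+O(\delta p^2+\delta^2)$ and has half-width $\gamma\delta$. For $r\ll\delta$ the velocity, position and width agree with \cite{CLG}.

The intensity does not. For weak emission, $r_0\ll\sqrt\delta$, we have $r\simeq r_0$ and
\begin{equation}
|a_d|^2\simeq\frac{2D_2}\kappa\,\frac{K^2\zeta_0^2}{\delta^4}\,e^{-2\sigma_\pm/\delta}.
\label{weak}
\end{equation}
The formula of \cite{CLG} is \eqref{ad} with $r\sqrt{1-r^2}$ replaced by $\delta$. That value is the carrier wavenumber of the ansatz $\sech x\,\exp[i\delta(x-\frac32\tanh x)]$, but the centroid of this ansatz is $\delta(1-\frac32\cdot\frac23)=0$. The recoil that balances the wave is therefore invisible at first order.

The pump matters at leading order through $\sigma_\pm$. For $\zeta_0=10$, $f=4.1$ and $\delta=0.1$, the lower sign raises \eqref{weak} by a factor of about 14 over its value with $\sigma=\pi/2$.

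For $r_0\gg\sqrt\delta$ the emission saturates. The pump fixes the detuning, so a recoiling soliton has the smaller amplitude $\sqrt{1-r^2}$ and a narrower spectrum. While $r\ll1$, the recoil grows only as $r^2\simeq(\delta/\pi)\ln(\pi r_0^2/\delta)$. To leading order the peak never exceeds $D_2\zeta_0/\pi^2\kappa$, whatever the value of $D_3$ in the range \eqref{regime}.

We finally give the next correction for $\gamma\ll\delta$. This step is a formal matched expansion, of the kind used in \cite{Grimshaw,GJ}, and is not part of the proof. At $g=c=0$ put $u=(S+\epsilon^2S_2)\exp[i\epsilon(3\tanh y-y)/2]$. Then
\begin{gather*}
L_+S_2=\tfrac54S-21S^3+\tfrac{99}4S^5,\\
S_2=\tfrac{33}8S^3-3S-\tfrac58(S+yS').
\end{gather*}
For $1\ll|k|\ll1/\epsilon$ this gives
\[
e^{\pi|k|/2}\hat u\approx\Big(1-\frac{\pi\epsilon}4\operatorname{sgn}k\Big)\Big(1-\frac{5\pi}{16}\epsilon^2|k|\Big)F(\epsilon k).
\]
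To this order both prefactors are symmetries of \eqref{volt}. That equation itself has no $O(\epsilon)$ correction, because $\hat Se^{\pi k/2}$ minus the unit step has zero integral. The prefactors are therefore carried to $k_d\approx1/\epsilon+\epsilon$, where
\begin{equation}
|P\hat w|\approx K\epsilon^{-2}\exp\Big(-\frac\pi{2\epsilon}-\frac{17\pi}{16}\epsilon\Big).
\label{next}
\end{equation}
At fixed detuning and $r\ll\delta$ we have $1/\epsilon\approx1/\delta+19\delta/8$. So \eqref{weak} acquires the factor $e^{-9\pi\delta/2}$, which is substantial at practical values of $\delta$.

Equation \eqref{next} can be tested against the lossless simulations of \cite{Oguz}, where $\delta_3=\delta/2$. Those solitons have zero mean wavenumber and norm 2, with $A$ free. Hence $p\approx\delta/2$ and $A\sqrt B(2-9\epsilon^2/4)\approx2$, which gives $1/\epsilon\approx1/\delta+15\delta/8$. The first order source at $|q|\approx1/\delta+2\delta$ is $\delta^{-2}\exp(-\pi/2\delta-\pi\delta)$. The ratio of the true emission rate to the first order one should then be $K^2e^{-2\pi\delta}$. Table~\ref{tab} shows agreement to 0.3\% over eight decades of the rate. This tests $K$ and \eqref{next}, but not the dependence on pump and loss.

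\begin{table}[h]
\caption{Emission rate divided by its first order value. The simulated values are from Table 2 of \cite{Oguz}; the theory is $K^2e^{-2\pi\delta}$ with $K=8.36$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$\delta$&0.07&0.08&0.09&0.10&0.11&0.12&0.13&0.14\\\hline
Ref.~\cite{Oguz}&45.0&42.2&39.6&37.2&35.0&32.8&30.8&29.0\\
Theory&45.0&42.3&39.7&37.3&35.0&32.9&30.9&29.0
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}

We constructed dissipative Kerr solitons with third order dispersion and proved leading order formulas for their comb envelope, dispersive wave intensity, recoil and velocity. The intensity follows the pump-dependent exponential law \eqref{weak}, which replaces the linear law of \cite{CLG}, and it saturates according to \eqref{main1}.

We have not proved stability or uniqueness of these solitons, and we give no rate for the $o(1)$ errors. The analysis is on the infinite line, which models a ring when the tail decays within one round trip, $2\pi\mu_s\gamma\delta\gg1$. Shorter rings and the Raman effect remain to be treated.

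\end{document}
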